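\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CR}{\mathcal{R}}\newcommand{\CS}{\mathcal{S}}
\newcommand{\mst}{\mathscr{T}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fw}{\mathfrak{w}}\newcommand{\fF}{\mathfrak{F}}\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\N}{\mathrm{N}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
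\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The two parts of the $\lambda$-invariant for Gross curves]{The Mordell--Weil and Tate--Shafarevich parts of the $\lambda$-invariant for quadratic twists of Gross curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K=\BQ(\sqrt{-q})$, with $q\equiv 7\bmod 8$ prime, and let $K_\infty$ be the $\BZ_2$-extension of $K$ ramified only at one prime above $2$. J.~Li computed the $\BZ_2$-corank of the Selmer groups of quadratic twists of Gross's abelian variety over a quadratic extension $F_\infty$ of $K_\infty$ and, when $q\equiv 7\bmod 16$, over a biquadratic one. We extend the underlying formula to all finite $2$-extensions of $K$, and then split the corank into its Mordell--Weil and Tate--Shafarevich parts. For every $q$, the untwisted variety has rank $0$ over $F_\infty$, its central $L$-value is non-zero in every layer, and its Tate--Shafarevich group has corank $2^{\ord_2(q+1)-3}-1$. We also find both parts for families of twists with arbitrarily many prime factors and, when $q$ is large, for all square free rational twists $R\equiv 1\bmod 4$ with $|R|\le q^{1/12-\delta}$.
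\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to sharpen a formula of J.~Li \cite{Li} for a $\lambda$-invariant at the prime $2$. In its arithmetic form, that formula gives the sum of a Mordell--Weil rank and the corank of a Tate--Shafarevich group, for quadratic twists of the abelian varieties of Gross \cite{Gr}. We shall determine the two summands separately, for the untwisted varieties and for two large families of twists.

\medskip

We begin with the Iwasawa modules. Fix a prime $q\equiv 7\bmod 8$, and put $K=\BQ(\sqrt{-q})$ and $\fq=\sqrt{-q}\CO_K$. Let $H$ be the Hilbert class field of $K$. Its degree $h=[H:K]$ is odd. Write $2\CO_K=\fp\fp^*$, with $\sqrt{-q}\equiv 1\bmod \fp^2$. Let $K_\infty=\bigcup K_n$ be the $\BZ_2$-extension of $K$ ramified only at $\fp$, and put $\Gamma=\Gal(K_\infty/K)$. For an algebraic extension $T/K$, let $M(T)$ be its largest abelian $2$-extension unramified outside $\fp$, and set
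\[
T_n=TK_n,\qquad T_\infty=TK_\infty,\qquad X(T_\infty)=\Gal(M(T_\infty)/T_\infty).
\]
For a prime $\fw\ne\fp$ of $K$, let $s(\fw)$ be the number of primes of $K_\infty$ above it. If $\fw^h=(w)$ with $w\equiv 1\bmod\fp^2$, then $s(\fw)=2^{\ord_\fp(w-1)-2}$ (see \cite[\S1]{Li}). In particular $s(\fq)=2^{\ord_2(q+1)-3}$. As in \cite{Li}, the letter $R$ always stands for an element of $\CO_K$ subject to the following condition.

\medskip
\noindent\emph{Twisting Hypothesis.} $R$ is congruent to $1$ modulo $4$, is prime to $\fq$, and has odd valuation at each of its prime divisors.
\medskip

\noindent We put $s_\infty(R)=s(\fq)+\sum_{\fw\mid R}s(\fw)$, write $\beta=\sqrt{-q}$, and consider the fields
\[
F=K(\sqrt{-\beta R}),\qquad F'=K(\sqrt{\beta R}),\qquad J=FF'.
\]

\begin{thm}\label{t1}
Let $\fF/K$ be a finite extension whose Galois closure has $2$-power degree over $K$. Then $X(\fF_\infty)$ is a free $\BZ_2$-module of rank
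\[
1-[\fF_\infty:K_\infty]+\sum_{w\nmid\fp}(e_w-1),
\]
where $w$ runs over the primes of $\fF_\infty$ not above $\fp$, and $e_w$ is the ramification index in $\fF_\infty/K_\infty$. For $\fF=F,F',J$, the rank is respectively
\[
s_\infty(R)-1,\qquad s_\infty(R)+s(\fp^*)-1,\qquad 2s_\infty(R)+2s(\fp^*)-3 .
\]
\end{thm}

\noindent The main theorem of \cite{Li} is the case $\fF=F$, together with the cases $\fF=F',J$ for $q\equiv7\bmod 16$, when $s(\fp^*)=1$. Theorem \ref{t1} is the easy part of this paper. It is the counterpart at $2$ of a Riemann--Hurwitz formula which, for odd primes, goes back to Wingberg \cite{Wi} (see also \cite{Mi}, \cite{Kt}).

\medskip

Our principal results concern the restriction of scalars $B/K$ of the Gross curve $A/H$, and its twists $B^{(R)}$ by $K(\sqrt R)/K$. The algebra $\mst=\mathrm{End}_K(B)\otimes\BQ$ is a CM field of degree $h$ over $K$, in which $2$ is unramified. Let $\fP$ be its prime of degree one above $\fp$. For $\fF=F$ or $J$, the $\fP^\infty$-Selmer group of $B^{(R)}/\fF_\infty$ is $\Hom(X(\fF_\infty),B^{(R)}_{\fP^\infty})$ by \cite[Theorem 4.2]{Li}. So there are integers $g_{\fF_\infty}(R)$ and $e_{\fF_\infty}(R)$ with
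\[
B^{(R)}(\fF_\infty)\otimes\BQ\cong\mst^{\,g_{\fF_\infty}(R)},\qquad
\Sha(B^{(R)}/\fF_\infty)(\fP^\infty)\cong(\BQ_2/\BZ_2)^{e_{\fF_\infty}(R)},
\]
and
\begin{equation}\label{sum}
g_{\fF_\infty}(R)+e_{\fF_\infty}(R)=\mathrm{rank}_{\BZ_2}X(\fF_\infty).
\end{equation}
Li's theorem is equivalent to the evaluation of this sum \cite[Theorem 4.4]{Li}. The next three theorems deal with its individual terms.

\begin{thm}\label{t2}
Let $R=1$. For every prime $q\equiv7\bmod 8$ we have
\[
g_{F_\infty}(1)=0,\qquad e_{F_\infty}(1)=2^{\ord_2(q+1)-3}-1,
\]
and $L(B/F_n,1)\ne0$ for all $n\ge0$.
\end{thm}

\begin{thm}\label{t3}
Assume that some non-trivial ideal class of $K$ is a power of the class of every prime dividing $R$.
\begin{enumerate}
\item[(i)] We have $g_{F_\infty}(R)\le s(\fq)$ and $g_{J_\infty}(R)-g_{F_\infty}(R)\le s(\fq)$.
\item[(ii)] If also $R$ is a square modulo $\fq$, and $s(\fw)<s(\fq)$ for all $\fw\mid R$, then $g_{F_\infty}(R)=0$, $e_{F_\infty}(R)=s_\infty(R)-1$, and $L(B^{(R)}/F_n,1)\neq0$ for all $n\ge 0$.
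\end{enumerate}
\end{thm}

\noindent When $h$ is prime, the assumption just says that no prime factor of $R$ is principal. The bounds in (i) do not depend on $R$. For each $q\equiv15\bmod16$, part (ii) applies to all square free products of primes from a set of positive density (see \S6).

\begin{thm}\label{t4}
For each $\delta>0$ there is a $q_0$ with the following property. If $q\ge q_0$, and $R\equiv1\bmod4$ is any square free rational integer with $|R|\le q^{1/12-\delta}$, then
\[
(g_{F_\infty}(R),\,e_{F_\infty}(R))=\begin{cases}(0,\ s_\infty(R)-1)&\text{if }R>0,\\ (1,\ s_\infty(R)-2)&\text{if }R<0,\end{cases}
\]
and $g_{J_\infty}(R)=1$, $e_{J_\infty}(R)=2s_\infty(R)+2s(\fp^*)-4$.
\end{thm}

For $q\equiv7\bmod16$, Theorem \ref{t2} is due to Coates and Y.~Li \cite{CL}, and the equality $g_{J_\infty}(1)=1$ to Coates, J.~Li and Y.~Li \cite{CLL}. Those proofs rest on the fact that the right side of \eqref{sum} is then $0$ for $F$ and $1$ for $J$. For $q\equiv 15\bmod 16$ it can be arbitrarily large, and the earlier results concern the bottom of the tower. Gross \cite{Gr} showed that $B(K)$ is finite, Rohrlich \cite{Ro} that $L(B/K,1)\ne0$, and Kezuka and Y.~Li \cite{KL} treated twists by inert primes congruent to $1$ modulo $4$. The ranks over $K$ of twists which are small compared with $q$ are the subject of \cite{Ro}, \cite{MY} and \cite{LX}. Even when $X(F_\infty)$ has rank one, \cite[Theorem 5.2]{Li} leaves the behaviour in the higher layers undecided in two cases. We settle both in \S6.

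\medskip

Theorems \ref{t2} and \ref{t3} are proved in \S4. As Gross observed, a descent at any one prime of $\mst$ bounds the rank. Let $\chi$ be a character of $\Gamma$. A first descent at $\fP$ kills the $\chi$-part of the Mordell--Weil group of $B$ unless $\chi(\fq)=1$. Using an elliptic unit, we find another prime of $\mst$ above $\fp$ at which a first descent kills it unless $\chi(\fq)=-1$. Hence one of the two always succeeds. The prime factors of $R$ are handled by a device of Mazur and Rubin \cite{MR}: twisting is harmless at primes where the residual local cohomology vanishes. Theorem \ref{t4} is proved in \S5 by Rohrlich's method of averaging over Galois conjugates \cite{Ro}, made uniform in the layer.

Some restriction on $R$ is needed in these theorems, since $g_{F_\infty}(741)=2$ when $q=7$ \cite[\S5]{Li}. The constant $q_0$ is ineffective. In particular, we prove $g_{J_\infty}(1)=1$ only outside a finite set of primes $q\equiv 15\bmod 16$, for which we get just $1\le g_{J_\infty}(1)\le s(\fq)$.

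\section{Preliminaries}

We recall that $\fp$ is totally ramified in $K_\infty$, and that $X(K_\infty)=0$ \cite[Lemma 3.2]{CL}. Thus $M(K_n)=K_\infty$, and $K_n$ has odd class number. A prime $v\nmid\fp$ is unramified and finitely decomposed in $K_\infty$, so the local field $K_{\infty,v}$ has no non-trivial unramified $2$-extension.

\begin{lem}\label{local}
Restriction gives an isomorphism $H^1(K_\infty,\BF_2)\to\bigoplus_{v\nmid\fp}H^1(K_{\infty,v},\BF_2)$.
\end{lem}

\begin{proof}
The map is injective because $X(K_\infty)=0$. Let $\lambda$ be a quadratic character over $K_{\infty,v}$. Take $n$ so large that $\lambda$ comes from a quadratic character over $K_{n,v}$, and that $v$ does not split in $K_\infty/K_n$. Let $E$ be the unit group of $K_n$, and let $U_\fp$, $U_v$ be its local unit groups. The $\BF_2$-spaces $E/E^2$ and $U_\fp/U_\fp^2$ have dimensions $2^n$ and $2^n+1$, while $U_\fp/\overline{E}\cong\Gal(K_\infty/K_n)\cong\BZ_2$. Hence $E/E^2$ injects into $U_\fp/U_\fp^2$. So $\lambda|_{U_v}$ extends to a quadratic character of $U_v\times U_\fp$ which is trivial on $E$. As the class number is odd, this extends to a quadratic idele class character unramified outside $v$ and $\fp$. Over $K_\infty$, its component at $v$ is $\lambda$, and its other components away from $\fp$ are trivial.
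\end{proof}

In what follows, $\chi$ denotes a character of finite order of $\Gamma$, and $\xi$ a character of $C=\Gal(H/K)$. We view both as characters of $G_K$ and as functions on ideals. Note that $\xi(\fq)=1$. For $a\in K^\times$, let $\epsilon_a$ be the character of $K(\sqrt a)/K$, and $[a]:G_K\to\BF_2$ the same character written additively. We write $G_v$ for a decomposition group at $v$.

Let $\phi$ be the Hecke character of $B/K$. Its values generate $\mst$, and $\phi((\alpha))=\leg{\alpha}{\fq}\alpha$. We have $K(B_{\fP^2})=K(\sqrt{-\beta})$ and $K(B_{\fP^\infty})=K_\infty(\sqrt{-\beta})$ \cite[Theorem 4.1]{Li}. So $G_K$ acts on $B_{\fP^\infty}$ by $\epsilon_{-\beta}\kappa$, where $\kappa:\Gamma\to1+4\BZ_2$ has infinite order. The $h$ embeddings $\mst\to\overline{\BQ}_2$ above $\fp$ agree on the values of $\phi$ at principal ideals. Hence $G_K$ acts on the corresponding $h$ lines in the Tate module of $B$ by the $h$ characters $\epsilon_{-\beta}\kappa\xi$.

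For a character $\theta$ of finite order of $G_K$, with values in a sufficiently large finite extension $E/\BQ_2$, define
\[
\CS(\theta)=\ker\Big(H^1(K,E(\kappa\theta))\to\prod_{v\ne\fp}H^1(K_v,E(\kappa\theta))\Big).
\]
Now let $\nu$ be a character of $2$-power order, cutting out the cyclic extension $L/K$. Since $2$ is unramified in $\mst$, the algebra $\mst(\nu)=\mst\otimes\BQ(\nu)$ is a field. Put
\[
g(\nu)=\dim_{\mst(\nu)}B(L)\otimes_{\BZ[\Gal(L/K)]}\BQ(\nu).
\]
Each complex embedding of $\mst(\nu)$ turns $\phi\nu$ into a Hecke character, and so gives a CM newform of weight $2$. These newforms are Galois conjugate. By Shimura \cite{Sh}, the condition $L(\phi\nu,1)\neq0$ is therefore independent of the embedding.

\begin{lem}\label{kummer}
For every $\xi$, we have $g(\nu)\le\dim\CS(\epsilon_{-\beta}\nu\xi)$. If $\CS(\epsilon_{-\beta}\nu\xi)=0$ for one $\xi$, then $L(\phi\nu,1)\ne0$. If $L(\phi\nu,1)\ne0$, then $g(\nu)=0$.
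\end{lem}

\begin{proof}
Put $\rho=\kappa\epsilon_{-\beta}\nu\xi$. The Kummer map gives a subspace of dimension $g(\nu)$ of the Bloch--Kato Selmer group $H^1_f(K,\rho)$. The local group $H^1_f(K_v,\rho)$ is a direct summand of $B(L\otimes_K K_v)\widehat\otimes E$, on which $K\otimes\BQ_2$ acts through $K_\fp$. But $B(L\otimes_K K_v)\widehat\otimes E$ is zero for $v\nmid2$. For $v=\fp^*$ it is identified with a Lie algebra, on which $K\otimes\BQ_2$ acts through $K_{\fp^*}$. Hence $H^1_f(K,\rho)\subset\CS(\epsilon_{-\beta}\nu\xi)$, which proves the inequality.

The representation of $G_\BQ$ induced from $\rho$ belongs to one of the newforms above. The central $L$-value of a CM newform of weight $2$ is non-zero if and only if its Bloch--Kato Selmer group vanishes, at any given prime of the coefficient field. The direct implication is \cite[Theorem 14.2]{Ka}, and the converse is \cite[Theorem 3.1]{BT}. This gives the other two assertions.
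\end{proof}

The next lemma is our first descent. Let $\CO$ be the ring of integers of $E$, with uniformizer $\varpi$ and residue field $k$.

\begin{lem}\label{descent}
Let $\theta=\epsilon_a\chi\xi$. There is a subspace $V(\theta)$ of $H^1(K,k(\xi))$, of dimension $\dim\CS(\theta)+1$ if $\xi=1$ and $\dim\CS(\theta)$ if $\xi\ne1$, whose elements $c$ have the following properties at each prime $v\neq\fp$.
\begin{enumerate}
\item[(i)] If $\epsilon_a$ is ramified at $v$ and $\xi(v)=\chi^2(v)=1$, then $c|_{G_v}$ is a multiple of the homomorphism $G_v\to\BF_2$ given by the quadratic character $\theta|_{G_v}$.
\item[(ii)] In all other cases, $c$ is unramified at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho=\kappa\theta$, and let $Y$ be the inverse image of $\CS(\theta)$ in $H^1(K,\CO(\rho))$. If the class of a cocycle $c$ lies in $Y$, then for each $v\ne\fp$ there is a $b\in E$ with
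\[
c(g)=(\rho(g)-1)b\qquad(g\in G_v).
\]
In particular $c$ is unramified wherever $\rho$ is, so $Y$ is finitely generated. As $H^1(K,\CO(\rho))/Y$ is torsion free, $Y/\varpi Y$ injects into $H^1(K,k(\xi))$. Let $V(\theta)$ be the image. Its dimension is as stated, because $Y[\varpi]\cong H^0(K,k(\xi))$.

It remains to consider the primes $v\neq \fp$ at which $\epsilon_a$ is ramified. There $\rho$ maps the inertia group onto $\{\pm1\}$, so $2b\in\CO$. In case (i), the congruence $\kappa\equiv1\bmod4$ gives $c(g)\equiv\frac{\theta(g)-1}{2}\cdot2b\bmod\varpi$, as required. Otherwise some $\theta(g)$, with $g\in G_v$, is a root of unity different from $\pm1$. Then $|\rho(g)-1|>|2|$, whence $2b\in\varpi\CO$. So the reduction of $c$ vanishes on inertia.
\end{proof}

\section{Proof of Theorem \ref{t1}}

In this section $G$ is the absolute Galois group of $K_\infty$, and $v$ runs over the primes of $K_\infty$ not above $\fp$. The field $K_\infty$ is totally imaginary, and all its local degrees at finite primes are divisible by $2^\infty$. Hence $G$ and the $G_v$ have $2$-cohomological dimension at most $1$ \cite[II.3.3]{Se}.

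Let $Y$ be a finite $2$-primary module on which $G$ acts through a $2$-group. A cocycle $G\to Y$ factors through a finite $2$-extension of $K_\infty$, in which almost all $v$ split completely. So restriction defines a map of groups of cocycles
\begin{equation}\label{coc}
Z^1(G,Y)\longrightarrow\bigoplus_vZ^1(G_v,Y).
\end{equation}
Both sides are exact functors of $Y$, because $H^2$ vanishes. All composition factors of $Y$ are isomorphic to $\BF_2$. Thus \eqref{coc} is bijective, by Lemma \ref{local} and induction on the length of $Y$.

Take for $Y$ the module induced from the trivial module $\BZ/2^r\BZ$ over $\fF_\infty$, and put $N=[\fF_\infty:K_\infty]$. By Shapiro's lemma, $\Hom(X(\fF_\infty),\BZ/2^r\BZ)$ is the group of classes in $H^1(G,Y)$ which vanish on every $G_v$. By \eqref{coc}, it is the quotient of $\bigoplus_vB^1(G_v,Y)$ by $B^1(G,Y)$, where $B^1$ denotes coboundaries. Now $B^1(G,Y)\cong Y/Y^G$ has order $2^{r(N-1)}$. Similarly $B^1(G_v,Y)$ has order $2^{r(N-n_v)}$, where $n_v$ is the number of primes of $\fF_\infty$ above $v$. Their residue degrees are $1$, so $N-n_v=\sum_{w\mid v}(e_w-1)$. Therefore
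\[
\#\Hom(X(\fF_\infty),\BZ/2^r\BZ)=2^{r\lambda},\qquad\lambda=1-N+\sum_{w\nmid\fp}(e_w-1),
\]
for all $r\ge1$. This forces $X(\fF_\infty)\cong\BZ_2^\lambda$.

Away from $\fp$, the primes ramified in $F/K$ are the divisors of $\fq R$. Those ramified in $F'/K$ and in $J/K$ are the divisors of $\fq R\fp^*$. All these ramification indices are $2$, and the three special cases follow. \qed

\section{Proof of Theorems \ref{t2} and \ref{t3}}

The only $q$ with $h=1$ is $q=7$, for which Theorem \ref{t2} is contained in \cite{CL}. So we assume in this section that $h>1$, although this is not needed for Proposition \ref{two}(i). Call $\xi$ \emph{good} if $\xi(\fp)\ne1$ and no non-zero class in $H^1(K,k(\xi))$ is unramified outside $\fp$.

\begin{prop}\label{good}
For every $\sigma\ne1$ in $C$, there is a good character $\xi$ with $\xi(\sigma)\neq1$.
\end{prop}

\noindent The proof uses the following facts about Stark units. The ray class field of $K$ modulo $\fp^*$ is $H$, whose only roots of unity are $\pm1$. By Stark \cite{St}, the ideal $\fp^*\CO_H$ has a generator $\gamma$ such that $H(\sqrt\gamma)/K$ is abelian and
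\[
\zeta'_{\fp^*}(0,\sigma)=-\log|\gamma^\sigma|\qquad(\sigma\in C).
\]
Here $\zeta_{\fp^*}(s,\sigma)$ is the partial zeta function formed with the ideals prime to $\fp^*$. The square roots of the $\gamma^{\sigma-1}$ are then units of $H$, and they belong to its group $\mathcal E_H$ of Stark units. Put $W=\BZ_2[\mu_h]$, and write $Y^\xi$ for the $\xi$-eigenspace of a $C$-module $Y$ after extending scalars to $W$. Since $h$ is odd, the Gras conjecture at the prime $2$, proved by Oukhaba and Vigui\'e \cite{OV} by Rubin's method, states that
\begin{equation}\label{gras}
\#(\CO_H^\times/\mathcal E_H)^\xi=\#\Cl(H)^\xi\qquad(\xi\ne1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{good}]
Let $\Delta$ be the discriminant function. The function $t(z)=\Delta(2z)/\Delta(z)$ satisfies the classical identities
\begin{equation}\label{modeq}
j(z)=\frac{(1+256\,t(z))^3}{t(z)},\qquad \frac{t(z)^2}{t(2z)}=1+48\,t(z)+4096\,t(z)t(2z).
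\end{equation}
(For the second, note that $t(z)=u(1+16u)$ and $t(2z)=u^2/(1+16u)$, where $u=(\Delta(4z)/\Delta(z))^{1/3}$.) Let $\tau\in C$ be the Artin symbol of $\fp$, and put $x=\Delta(\fp^*)/\Delta(\CO_K)$. By the theory of complex multiplication \cite[Chapter 12]{La}, $x$ lies in $H$, it generates $(\fp^*)^{-12}\CO_H$, and $x^\tau=\Delta(\fp^{*2})/\Delta(\fp^*)$. Since $\CO_K/\fp^{*2}$ is cyclic of order $4$, there is a point $z$ with $j(z)=j(\CO_K)$, $t(z)=x$ and $t(2z)=x^\tau$.

Kronecker's limit formula gives $\zeta'_{\fp^*}(0,\sigma')=\frac1{12}\log|x^{\sigma'}|$ for all $\sigma'\in C$. Hence $\gamma^{12}x=\pm1$. If $\eta\in\mathcal E_H$ is a square root of $\gamma^{\tau-1}$, we conclude that
\begin{equation}\label{eta}
\eta^{24}=x^{1-\tau}.
\end{equation}

Let $\CR=\CO_H\otimes_{\CO_K}\CO_\fp$, and let $U$ be the pro-$2$ completion of $\CR^\times$. As $\tau$ acts on $\CR/2\CR$ by squaring, the formula $\ell(u)=\frac12\log(u^{2-\tau})$ defines a $C$-homomorphism $\ell:U\to\CR$. The second identity in \eqref{modeq} gives $\ell(x)\equiv24x\bmod16\CR$. By \eqref{eta}, the image of $\ell(\eta)$ in $\CR/2\CR$ is therefore
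\[
y=(1-\tau)x=x+x^2 .
\]

We claim that $\sigma y\ne y$. Fix a prime of $H$ above $\fp$. Since $2$ splits in $K$, the $h$ conjugates of $j(\CO_K)$ are distinct modulo this prime, by Deuring's theorem \cite[Chapter 13, \S4]{La}. The first identity in \eqref{modeq} gives $xj(\CO_K)\equiv1\bmod2\CR$, so the same holds for $x$. If $\sigma y=y$, the reductions of all the $x^{\sigma^i}$ would be roots of one quadratic polynomial. This is impossible, because $\sigma$ has order at least $3$.

Hence there is a $\xi$ with $\xi(\sigma)\ne1$ such that the $\xi$-component of $y$ is non-zero. As $y=(1-\tau)x$, we have $\xi(\tau)\ne1$. The torsion subgroups of $U$ and of $\CO_H^\times$ are fixed by $\tau$, so $U^\xi$ and $(\CO_H^\times)^\xi$ are both free of rank one over $W$. Applying $\ell$, we see that the $\xi$-component of $\eta$ is not divisible by $2$ in $U^\xi$. Consequently it generates both modules. Now \eqref{gras} gives $\Cl(H)^\xi=0$, and the exact sequence
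\[
(\CO_H^\times)^\xi\to U^\xi\to\Gal(M(H)/H)^\xi\to\Cl(H)^\xi
\]
of class field theory gives $\Gal(M(H)/H)^\xi=0$. Since $h$ is odd, restriction to $H$ embeds the classes in $H^1(K,k(\xi))$ unramified outside $\fp$ into $\Hom_C(\Gal(M(H)/H),k(\xi))=0$. So $\xi$ is good.
\end{proof}

We can now compare the two descents. Note that $\epsilon_{-1}(\fq)=-1$, because $q\equiv3\bmod4$.

\begin{prop}\label{two}
Let $\nu=\epsilon_a\chi$, and let $S$ be the set of primes other than $\fp$ and $\fq$ at which $\epsilon_a$ is ramified.
\begin{enumerate}
\item[(i)] Suppose that $\chi^2(v)\ne1$ for all $v\in S$. Then $\CS(\epsilon_{-\beta}\nu)=0$, unless $\nu=1$ on $G_\fq$.
\item[(ii)] Suppose that $\xi$ is good, and that $\xi(v)\ne1$ for all $v\in S$. Then $\CS(\epsilon_{-\beta}\nu\xi)$ has dimension at most $1$, and it is zero unless $\nu=\epsilon_{-1}$ on $G_\fq$.
\end{enumerate}
\end{prop}

\begin{proof}
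The homomorphisms from the inertia group at $\fq$ to $k$ form a line.

(i) As $M(K)=K_\infty$, the classes in $H^1(K,k)$ unramified outside $\fp\fq$ form a space of dimension at most $2$. This space contains $[-\beta]$, and by Lemma \ref{descent} it contains $V(\epsilon_{-\beta}\nu)$. If $\CS(\epsilon_{-\beta}\nu)\ne0$, then $V(\epsilon_{-\beta}\nu)$ has dimension at least $2$, and so contains $[-\beta]$. This class is ramified at $\fq$. Hence $\fq$ falls under case (i) of Lemma \ref{descent}, and $\epsilon_{-\beta}\nu=\epsilon_{-\beta}$ on $G_\fq$.

(ii) Let $V$ be the space of classes in $H^1(K,k(\xi))$ unramified outside $\fp\fq$. Since $\xi$ is good, $\dim V\le1$, and the non-zero elements of $V$ are ramified at $\fq$. Lemma \ref{descent} gives $V(\epsilon_{-\beta}\nu\xi)\subset V$, which proves the bound on the dimension.

The space $V$ does not depend on $\nu$, and we identify it by taking $\nu=\epsilon_{-1}$. This is allowed, since then $S=\{\fp^*\}$ and $\xi(\fp^*)=\xi(\fp)^{-1}\neq1$. For a fundamental discriminant $d$ prime to $q$, the root number of $\phi\epsilon_d$ is the sign of $d$ \cite[Theorem 19.1.1]{Gr}. So $L(\phi\epsilon_{-1},1)=0$, and $\CS(\epsilon_\beta\xi)\ne0$ by Lemma \ref{kummer}. (Alternatively, $g(\epsilon_{-1})=1$ by \cite[Theorem 1.3]{CLL} and the finiteness of $B(K)$.) Thus $V=V(\epsilon_\beta\xi)$ is a line. By Lemma \ref{descent}(i), it is spanned by a class whose restriction to $G_\fq$ is $[\beta]$.

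Return to a general $\nu$. If $\CS(\epsilon_{-\beta}\nu\xi)\ne0$, this class lies in $V(\epsilon_{-\beta}\nu\xi)$. As in (i), we get $\epsilon_{-\beta}\nu=\epsilon_\beta$ on $G_\fq$.
\end{proof}

Decomposing the Mordell--Weil groups into eigenspaces, we see that $g_{F_\infty}(R)$ is the sum over all $\chi$ of $g(\epsilon_R\chi)+g(\epsilon_{-\beta}\chi)$. For $J_\infty$ we must add $g(\epsilon_{-R}\chi)+g(\epsilon_\beta\chi)$. The characters $\epsilon_{\pm\beta}\chi$ are ramified at $\fq$. Apply Proposition \ref{two}(i) to $\epsilon_{-\beta}\chi$, for which $S$ is empty, and Proposition \ref{two}(ii) to $\epsilon_\beta\chi$, for which $S=\{\fp^*\}$. By Lemma \ref{kummer}, we obtain $L(\phi\epsilon_{\pm\beta}\chi,1)\ne0$ and $g(\epsilon_{\pm\beta}\chi)=0$. (For the lower sign this is \cite[Theorem 1.5]{CL}.) Therefore
\begin{equation}\label{dec}
g_{F_\infty}(R)=\sum_\chi g(\epsilon_R\chi),\qquad g_{J_\infty}(R)-g_{F_\infty}(R)=\sum_\chi g(\epsilon_{-R}\chi).
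\end{equation}
In the same way, $L(B^{(R)}/F_n,1)\ne0$ for all $n$ as soon as $L(\phi\epsilon_R\chi,1)\ne0$ for all $\chi$.

\begin{proof}[Proof of Theorem \ref{t2}]
Fix a good $\xi$, and apply Proposition \ref{two} to $\nu=\chi$, with $S$ empty. If $\chi(\fq)\ne1$, then $\CS(\epsilon_{-\beta}\chi)=0$. If $\chi(\fq)=1$, then $\CS(\epsilon_{-\beta}\chi\xi)=0$. In either case Lemma \ref{kummer} gives $g(\chi)=0$ and $L(\phi\chi,1)\ne0$. The theorem now follows from \eqref{dec}, \eqref{sum} and Theorem \ref{t1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\sigma$ be the Artin symbol of the given ideal class, and choose a good $\xi$ with $\xi(\sigma)\ne1$. Then $\xi(v)\ne1$ for every $v$ dividing $R\fp^*$. By Proposition \ref{two}(ii), $g(\epsilon_{\pm R}\chi)\le1$, and equality requires $\chi(\fq)=-\epsilon_{\pm R}(\fq)$. For each sign, exactly $s(\fq)$ characters $\chi$ satisfy this equation. So (i) follows from \eqref{dec}.

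In (ii) we have $\epsilon_R(\fq)=1$. Thus $\CS(\epsilon_{-\beta R}\chi\xi)=0$ if $\chi(\fq)\ne-1$. If $\chi(\fq)=-1$, then $\chi^2$ has order $s(\fq)$. This exceeds $s(\fw)$ for all $\fw\mid R$, so $\chi^2(\fw)\ne1$, and Proposition \ref{two}(i) gives $\CS(\epsilon_{-\beta R}\chi)=0$. We conclude as for Theorem \ref{t2}.
\end{proof}

\section{Proof of Theorem \ref{t4}}

We may suppose that $\delta<1/12$. Let $R$ be as in the theorem, and let $d$ be either $R$ or $-4R$. Fix an embedding of $\mst$ in $\BC$, and put $\psi=\phi\epsilon_d$. Implied constants depend only on $\delta$ and on a small $\varepsilon>0$.

\begin{prop}\label{an}
For $q$ sufficiently large in terms of $\delta$, (i) $L(\psi\chi,1)\ne0$ for all $\chi\ne1$, and (ii) the order of $L(\psi,s)$ at $s=1$ is $0$ if $d>0$, and $1$ if $d<0$.
\end{prop}

\noindent This implies Theorem \ref{t4}. Indeed, Lemma \ref{kummer} gives $g(\epsilon_d\chi)=0$ unless $\chi=1$ and $d<0$. In that case $g(\epsilon_d)=1$, by the theorems of Gross--Zagier and Kolyvagin--Logachev (see \cite[Lemma 6.2]{MY}). We then apply \eqref{dec}, \eqref{sum} and Theorem \ref{t1}. Only (i) is new (for (ii), compare \cite{MY}, \cite{LX}), but the following estimate yields both parts.

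\begin{lem}\label{rows}
Let $Q\ge1$ be an integer prime to $q$. Let $f$ be a function on $\CO_K\setminus\BZ$, with $|f|\le2$, which is constant on cosets of $Q\BZ$, and is non-zero on at most $b$ such cosets in each horizontal line. Then, for all $Z>0$,
\[
\sum_{\alpha\in\CO_K\setminus\BZ}f(\alpha)\leg{\alpha}{\fq}\frac{e^{-|\alpha|^2/Z}}{\alpha}\ll bq^{-1/2}Z^\varepsilon+bQ^{-1/2}Z^{1/4}q^{-5/16+\varepsilon}.
\]
The same holds with $\bar\alpha$ in the denominator.
\end{lem}

\begin{proof}
By Burgess \cite{Bu}, a sum of $N$ consecutive values of the Legendre symbol modulo $q$ is $O(N^{1/2}q^{3/16+\varepsilon})$. Consider a coset of $Q\BZ$ with imaginary part $v$. The sum of $\leg{\alpha}{\fq}$ over its elements with real part between $0$ and $u$ is thus $O(1+(|u|/Q)^{1/2}q^{3/16+\varepsilon})$. The derivative in $u$ of $e^{-(u^2+v^2)/Z}/(u\pm iv)$ is $O(e^{-v^2/2Z}/(u^2+v^2))$. By partial summation, the coset contributes
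\[
\ll e^{-v^2/2Z}\big(|v|^{-1}+(Q|v|)^{-1/2}q^{3/16+\varepsilon}\big).
\]
Now $v$ runs over the non-zero multiples of $\sqrt q/2$. Hence $\sum|v|^{-1}e^{-v^2/2Z}\ll q^{-1/2}Z^\varepsilon$ and $\sum|v|^{-1/2}e^{-v^2/2Z}\ll q^{-1/2}Z^{1/4}$, and the lemma follows.
\end{proof}

\begin{lem}\label{mainterm}
Let $Q\le4q^{1/12}$ be prime to $q$, and let $Z=qQ/2\pi$. Let $\vartheta$ be the product of the Legendre symbol modulo $q$ with a Dirichlet character modulo $Q$. Then $\big|\sum_{j\ge1}\vartheta(j)j^{-1}e^{-j^2/Z}\big|\gg q^{-\varepsilon}$ for large $q$.
\end{lem}

\begin{proof}
Splitting into progressions modulo $Q$ and using Burgess's bound, we get $\sum_{j\le u}\vartheta(j)\ll(Qu)^{1/2}q^{3/16+\varepsilon}$. The derivative of $(1-e^{-u^2/Z})/u$ is $O(\min(Z^{-1},u^{-2}))$. So our sum differs from $L(1,\vartheta)$ by
\[
O(Q^{1/2}Z^{-1/4}q^{3/16+\varepsilon})=O(q^{-1/24+\varepsilon}).
\]
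Finally $|L(1,\vartheta)|\gg q^{-\varepsilon}$. This is classical for complex $\vartheta$, and is Siegel's theorem for real $\vartheta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{an}]
(i) Let $\chi$ have order $2^n$, with $n\ge1$, and suppose that $L(\psi\chi,1)=0$. Put
\[
m=2^{n+2},\qquad Q=m|R|,\qquad Z=qQ/2\pi .
\]
The ray class field modulo $\fp^{n+2}$ is $HK_n$. Let $\Omega$ be the set of the $hm/8$ ray class characters of conductor exactly $\fp^{n+2}$. The $\psi\omega$, for $\omega\in\Omega$, are conjugates of $\psi\chi$, so all the $L(\psi\omega,1)$ vanish. For $\fa$ prime to $\fp$, let $\langle\fa\rangle$ be the mean of $\omega(\fa)$ over $\Omega$. Since $\Omega$ is a coset of the group of characters modulo $\fp^{n+1}$, this mean is zero unless $\fa$ has a generator congruent to $1$ modulo $\fp^{n+1}$.

Put $l=n+2$ if $d=R$, and $l=n$ if $d=-4R$. Each $\psi\omega$ has conductor $\ff=Q\fq(\fp^*)^{-l}$, and the corresponding newform has level $q^2Q^2/2^l$. The functional equation gives
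\begin{equation}\label{afe}
0=L(\psi\omega,1)=\sum_\fa\frac{\psi\omega(\fa)}{\N\fa}e^{-\N\fa/Z}+W(\psi\omega)\sum_\fb\frac{\overline{\psi\omega(\fb)}}{\N\fb}e^{-2^l\N\fb/Z},
\end{equation}
where the sums are over integral ideals prime to $\ff$, and $W(\psi\omega)$ is the root number. At a prime $v\ne\fp$, twisting by $\omega$ multiplies the local root number by $\omega(v)^{\ord_v(\ff\fq)}$. The local root number at $\fp$ is a normalized Gauss sum modulo $m$. Therefore
\[
W(\psi\omega)=m^{-1/2}\sum_{u\in(\BZ/m\BZ)^\times}w_u\,\omega(u\fc).
\]
Here $|w_u|=1$, the ideal $\fc$ is prime to $\fp$ and lies in the ideal class of $\ff\fq$, and neither depends on $\omega$.

Let $a$ be an odd integer. Multiply \eqref{afe} by $\bar\omega(a)$, average over $\Omega$, and write the result as $0=S_1+S_2$. Then
\[
S_1=\sum_{\alpha\equiv a\bmod\fp^{n+1}}\langle\alpha/a\rangle\leg{d}{\N\alpha}\leg{\alpha}{\fq}\frac{e^{-|\alpha|^2/Z}}{\bar\alpha}.
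\]
Only ideals $\fb$ in the class of $\fc$ contribute to $S_2$. These are the $\fb=\alpha(\fp^*)^{-l}$ with $\alpha\in\fp^{*l}$, determined up to sign. No rational $\alpha$ occurs: it would be even, since $l\ge1$, whereas $\fb$ is prime to $\fp$. Thus
\[
S_2=\sum_{\alpha\in\fp^{*l}\setminus\BZ}f(\alpha)\leg{\alpha}{\fq}\frac{e^{-|\alpha|^2/Z}}{\alpha},\qquad
f(\alpha)=\frac{\phi(\fp^*)^l}{2\sqrt m}\,\epsilon_d(\fb)\sum_uw_u\langle u\fc/a\fb\rangle,
\]
where $f(\alpha)$ is to be read as $0$ if $\fb$ is not prime to $\ff\fq^{-1}$. At most four $u$ give a non-zero term, so $|f|\le2$. Adding a multiple of $Q$ to $\alpha$ changes neither the coprimality condition nor the ray class of $\fb$ modulo $\ff\fq^{-1}$. So $f$ is constant on cosets of $Q\BZ$.

Suppose first that $m\ge q^2$, and take $a=1$. Omit the term $\alpha=1$ from $S_1$. In each of the two sums, the remaining points are at distance $\gg\sqrt m$ from each other and from $0$. So $O(t^2/m)$ of them satisfy $|\alpha|\le t$, and they contribute $O(\sqrt Z/m)=O(q^{-1/3})$. We get $0=e^{-1/Z}+O(q^{-1/3})$, which is false for large $q$.

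Suppose now that $m<q^2$. Lemma \ref{rows}, with $b=4|R|$, bounds $S_2$ and the non-rational terms of $S_1$ by
\[
O\big(|R|q^{-1/2}Z^\varepsilon+|R|^{3/4}m^{-1/4}q^{-1/16+\varepsilon}\big)=O(q^{-\delta/2}).
\]
Hence, for all odd $a$,
\begin{equation}\label{avg}
\frac1{\#\Omega}\sum_{\omega\in\Omega}\bar\omega(a)P(\omega)\ll q^{-\delta/2},\qquad\text{where}\quad P(\omega)=\sum_{j\ge 1,\ (j,Q)=1}\leg{j}{q}\frac{\omega(j)}{j}e^{-j^2/Z}.
\end{equation}
If $m\ge q^{\delta/4}$, take $a=1$. Only the $j\equiv\pm1\bmod m/2$ survive the averaging. The left side of \eqref{avg} is then $e^{-1/Z}+O(m^{-1}\log q)$, a contradiction. If $m<q^{\delta/4}$, fix $\omega_0\in\Omega$, multiply \eqref{avg} by $\omega_0(a)$, and sum over the odd $a$ modulo $m$. Exactly $h$ members of $\Omega$ agree with $\omega_0$ on odd integers. So we obtain $4P(\omega_0)\ll q^{-\delta/4}$, which contradicts Lemma \ref{mainterm}.

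(ii) Now put $Q=|d|$ and $Z=qQ/2\pi$. For $y>0$, let $\Theta(y)$ be the sum of $\psi(\fa)\N\fa^{-1}e^{-\N\fa/y}$ over the principal integral ideals. Every $\psi\xi$ has root number equal to the sign of $d$. If $d>0$, the mean over $\xi$ of $L(\psi\xi,1)$ is $2\Theta(Z)$. If $d<0$, the mean of $L'(\psi\xi,1)$ is $2\int_0^Z\Theta(y)\,dy/y$. In both cases the non-rational ideals contribute $O(q^{-\delta/2})$, by Lemma \ref{rows} with $b=Q$. The contribution of the rational ideals is $\gg q^{-\varepsilon}$ in the first case, by Lemma \ref{mainterm}. It is $\gg1$ in the second, by \cite[Proposition 3.1 and Corollary 3.4]{MY}. So the mean is non-zero for large $q$. The non-vanishing passes to all conjugates, by \cite{Sh} for the value and by \cite[Lemma 2.1]{MY} for the derivative.
\end{proof}

\section{Applications}

We first return to the square free rational $R$ with $s_\infty(R)=2$. In two of the three cases of \cite[Theorem 5.2]{Li}, the Selmer group is shown to be finite over $K$, and it is left open whether it becomes infinite over some $K_n$. It does not.

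\begin{cor}
Suppose that either (i) $q\equiv15\bmod32$ and $R=1$, or (ii) $q\equiv7\bmod16$ and $R=r$ is a prime, inert in $K$, with $r\equiv5\bmod8$. Then $L(B^{(R)}/K_n,1)\ne0$ and $\mathrm{Sel}_{\fP^\infty}(B^{(R)}/K_n)$ is finite for all $n\ge0$.
\end{cor}

\begin{proof}
By \cite[Theorem 14.2]{Ka}, it is enough to prove that $L(\phi\epsilon_R\chi,1)\neq 0$ for all $\chi$. Case (i) is contained in Theorem \ref{t2}. In case (ii), both $\fq$ and $r$ are inert in $K_\infty$. The character $\chi=1$ is dealt with by \cite[Theorem 1.3]{CL}, and those with $\chi^2\ne1$ by Proposition \ref{two}(i) and Lemma \ref{kummer}.

There remains $\chi=\epsilon_\pi$, where $K_1=K(\sqrt\pi)$. Put $\theta=\epsilon_{-\beta r\pi}$, take $E=\BQ_2$, and suppose that $\CS(\theta)\ne0$. Then $\dim V(\theta)\ge2$, so $V(\theta)$ contains a class $c\ne0$ unramified at $\fq$. Being unramified outside $\fp r$, it is a combination of $[\pi]$ and $[r]$. By Lemma \ref{descent}(i), it vanishes on $G_\fq$. Neither $\pi$ nor $r$ is a square in $K_\fq$, so $c=[\pi r]$. The same lemma at $r$ now shows that $-\beta$ is a square in $\CO_K/r\CO_K$. Its norm $q$ is then a square modulo $r$. But $\leg qr=\leg{-q}{r}=-1$. Hence $\CS(\theta)=0$, and Lemma \ref{kummer} completes the proof.
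\end{proof}

Next let $q\equiv15\bmod16$, so that $s(\fq)\ge2$, and fix a non-trivial ideal class of $K$. Consider the primes $r\equiv1\bmod8$ which split as $\fw\bar\fw$ in $K$, with $\fw$ in this class and inert in $K_1$. They have positive density, since $H$, $K_1$ and $K(\mu_8)$ are linearly disjoint over $K$. As $K_1/K$ has conductor $\fp^3$, the prime $\bar\fw$ is also inert in $K_1$. So $s(\fw)=s(\bar\fw)=1$. Moreover $r$ is a square modulo $q$. Theorem \ref{t3}(ii) therefore gives the following.

\begin{cor}
If $R$ is a product of $t$ distinct primes of this kind, then $B^{(R)}(F_\infty)$ is a torsion group, and $\Sha(B^{(R)}/F_\infty)(\fP^\infty)\cong(\BQ_2/\BZ_2)^{2t+s(\fq)-1}$.
\end{cor}

We close with a numerical example. For $q=31$ we have $h=3$ and $s(\fq)=4$, so Theorem \ref{t2} gives $\Sha(B/F_\infty)(\fP^\infty)\cong(\BQ_2/\BZ_2)^3$. The prime $41$ splits in $K$ into two non-principal primes, whose cubes are generated by $139\pm40\sqrt{-31}$. These elements are congruent to $3$ modulo $8$, so both primes are inert in $K_\infty$. Thus, for $R=41$, we have $s_\infty(R)=6$, $g_{F_\infty}(R)=0$ and $e_{F_\infty}(R)=5$.

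\end{document}
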